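\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\Wr{\operatorname{Wr}}

\title{Virasoro Conformal Blocks with Finitely Many Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the four-point Virasoro conformal block as a function of the intermediate dimension. We find all central charges and external dimensions for which it has only finitely many poles, and show that the block is then given by a ratio of Wronskians of theta series. For the one-point block on the torus this proves conjectures of Beccaria--Macorini and Nemkov.

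\smallskip\noindent
\emph{Key words:} conformal block; Zamolodchikov recursion; theta series; modular differential equation

\noindent\emph{Mathematics Subject Classification:} 81T40; 17B68; 11F27
\end{abstract}

\section{Introduction}

The one-point Virasoro block on the torus, with central charge $c$ and external dimension $h$, is the series
\begin{equation}\label{tor}
\operatorname{Tr}_\Delta\big(q^{L_0-c/24}V_h\big)=\frac{q^{\Delta-(c-1)/24}}{\eta(q)}\,H,\qquad H=1+\sum_{n\ge1}H_nq^n .
\end{equation}
Each $H_n$ is a rational function of the intermediate dimension $\Delta$, and as a rule new poles keep appearing as $n$ grows. We call a block \emph{finite-pole} if the poles of all the $H_n$ lie in one finite set. Beccaria and Macorini \cite{BM} discovered such blocks, the simplest being
\[
H=1+\frac{1-E_2(q)}{24\Delta},\qquad (c,h)=(0,2).
\]
They derived this formula and guessed many others from low orders in $q$. They conjectured that the numerator of a finite-pole block is always a homogeneous polynomial in $\Delta-(c-1)/24$ and the Eisenstein series $E_2$, $E_4$, $E_6$. Nemkov \cite[Section 3.3]{N1} then proposed a complete list: apart from $h=0,1$, where $H=1$, it should consist of
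\begin{equation}\label{list}
c=1-6\frac{(\alpha-\beta)^2}{\alpha\beta},\qquad h=(n\alpha+1)(n\beta+1)\quad\text{or}\quad h=n^2\alpha\beta+n(\alpha-\beta),
\end{equation}
with coprime $\alpha,\beta\ge1$ and $n\in\Z$. He checked small cases and excluded one series of candidates with $c>1$.

The series $H$ in \eqref{tor} is a special case of the four-point block on the sphere, which has four external parameters. Pole-free four-point blocks were written down in \cite{N1}, and a one-pole example with $c=1$ goes back to Apikyan--Zamolodchikov \cite{AZ}. Beccaria, Fachechi, Macorini and Martina \cite{BFMM} tabulated the blocks with one and two poles and obtained closed formulas for them. The obstacle to a general result is that all nontrivial examples occur at rational central charges, where Zamolodchikov's recursion is singular and the vanishing of its coefficients no longer implies the absence of poles.

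We solve the problem for any number of poles. Our main result is that a nontrivial finite-pole four-point block exists only for $c$ as in \eqref{list}, and there exactly when its external parameters satisfy two congruences. We find its poles with their orders and express it through theta series. On the torus this gives the list \eqref{list} and the conjectured form of the numerator. Beyond classical facts on modular forms, the proofs use only the Kac determinant and the recursion at generic $c$.

\section{Four-point conformal block}

\subsection{Preliminaries}
For $\epsilon_1,\epsilon_2\in\C^*$ put
\[
c=1+6\frac{(\epsilon_1+\epsilon_2)^2}{\epsilon_1\epsilon_2},\qquad
\Delta(a)=\frac{(\epsilon_1+\epsilon_2)^2-a^2}{4\epsilon_1\epsilon_2},\qquad a_{r,s}=r\epsilon_1+s\epsilon_2 .
\]
We write the intermediate dimension as $\Delta=\Delta(a)$ and the external ones as $\Delta_i=\Delta(b_i)$, and we set
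\[
\xi=\Delta-\frac{c-1}{24}=-\frac{a^2}{4\epsilon_1\epsilon_2},\qquad m_{1,2}=b_1\pm b_2,\qquad m_{3,4}=b_4\pm b_3 .
\]
The $m_f$ are called the \emph{masses}. The block with cross-ratio $w=\theta_2(q)^4/\theta_3(q)^4$ equals
\[
(16q)^{\xi}\,w^{\frac{c-1}{24}-\Delta_1-\Delta_2}(1-w)^{\frac{c-1}{24}-\Delta_2-\Delta_3}\,\theta_3(q)^{\frac{c-1}2-4\sum\Delta_i}\,H(a),
\]
which defines the formal series $H(a)=1+\sum_{n\ge1}H_n(a)q^n$.

\subsection{Zamolodchikov's recursion}
For $r,s\ge1$ let
\begin{gather*}
P_{r,s}(m)=\prod_{k=1-r,3-r,\dots,r-1}\ \prod_{l=1-s,3-s,\dots,s-1}(m+a_{k,l}),\\
Q_{r,s}=\prod_{\substack{-r<k\le r,\ -s<l\le s\\ (k,l)\ne(0,0)}}a_{k,l},\qquad
\rho_{r,s}=\frac1{Q_{r,s}}\prod_{f=1}^4P_{r,s}(m_f).
\end{gather*}
We call $rs$ the \emph{level} of the pair $(r,s)$. Zamolodchikov's recursion \cite{Z}, which we take as known, states that for $\epsilon_1/\epsilon_2\notin\Q$
\begin{equation}\label{rec}
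H(a)=1+\sum_{r,s\ge1}\frac{2a_{r,s}\,\rho_{r,s}\,q^{rs}}{a_{r,s}^2-a^2}\,H(a_{r,-s}).
\end{equation}
By the Kac determinant formula \cite{KR}, $H_n$ is a polynomial in $a$, $m_f$, $\epsilon_1^{\pm1}$, $\epsilon_2^{\pm1}$ divided by powers of $a^2-a_{r,s}^2$ with $rs\le n$. By \eqref{rec} the first powers suffice:
\begin{equation}\label{kac}
H_n(a)\prod_{rs\le n}\big(a^2-a_{r,s}^2\big)\in\C\big[a,m_1,\dots,m_4,\epsilon_1^{\pm1},\epsilon_2^{\pm1}\big].
\end{equation}
Thus $H_n$ is defined for rational $\epsilon_1/\epsilon_2$ too, and it vanishes at $a=\infty$ if $n\ge1$.

\begin{remark}
The toric series \eqref{tor} with $h=\Delta(b)$ satisfies \eqref{rec} with the four masses
\begin{equation}\label{tm}
m_f=\tfrac12(b\pm\epsilon_1\pm\epsilon_2).
\end{equation}
This recursion was proposed in \cite{P} and proved in \cite{HJS}. So it is enough to study $H(a)$.
\end{remark}

\subsection{Symmetries of $H$}
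The following properties are visible in \eqref{rec} and extend to all parameters by \eqref{kac}. The series $H$ is even in $a$, symmetric in $\epsilon_1,\epsilon_2$ and symmetric in the masses. Changing the sign of one mass replaces $q$ by $-q$. A common rescaling of $a$, $m_f$, $\epsilon_1$, $\epsilon_2$ leaves $H$ unchanged. In the rational case we may therefore take
\begin{equation}\label{rat}
\epsilon_1=\alpha,\qquad\epsilon_2=\omega\beta,\qquad\omega=\pm1,
\end{equation}
with coprime integers $\alpha,\beta\ge1$. Here $\omega=1$ gives $c\ge25$ and $\omega=-1$ gives $c\le1$.

\section{Finite-pole blocks}

In the case \eqref{rat}, consider the following condition:
\begin{equation}\label{cong}
m_f\in\Z,\qquad (m_1,m_2,m_3,m_4)\equiv(0,\alpha,\beta,\alpha+\beta)\quad\text{modulo $2\alpha$ and modulo $2\beta$}.
\end{equation}
Both congruences are understood up to the order and the signs of the masses, which may be different for the two moduli.

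\begin{theorem}\label{t1}
The block $H$ is finite-pole if and only if one of the following holds:
\begin{enumerate}
\item[(i)] up to order and signs, the masses are $0$, $\epsilon_1$, $\epsilon_2$ and one of $\epsilon_1\pm\epsilon_2$; then $H=1$;
\item[(ii)] after rescaling, $\epsilon_1=\alpha$, $\epsilon_2=-\beta$, and the masses satisfy \eqref{cong}.
\end{enumerate}
\end{theorem}

In case (ii), define for $x\in\Z$
\begin{equation}\label{nu}
\nu(x)=\#\big\{(f,k,l):\ k,l\ \text{odd and positive},\ |m_f|=|x|+k\alpha+l\beta\big\}.
\end{equation}
Introduce $p\in\{0,1\}$, $M\ge0$ and $\xi_1,\dots,\xi_M$ by
\[
D(a)=\prod_{x\in\Z}(a-x)^{\nu(x)}=(4\alpha\beta)^Ma^p\prod_{k=1}^M(\xi-\xi_k).
\]
By a \emph{theta series} we mean a finite sum of expressions $(\log q)^j\sum_{x\in\Z}F(x)q^{x^2/4\alpha\beta}$, where $F$ is a quasi-polynomial, that is, a polynomial with periodic coefficients. Wronskians are taken with respect to $\partial=q\,d/dq$.

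\begin{theorem}\label{t2}
In case (ii) the poles of $H$ in the variable $\xi$, counted with their orders, are exactly $\xi_1,\dots,\xi_M$, and $M=\big\lfloor\sum\Delta_i-\frac{c+1}8\big\rfloor$. Moreover,
\begin{equation}\label{wr}
q^\xi H=\frac1{(\xi-\xi_1)\cdots(\xi-\xi_M)}\,\frac{\Wr(\vartheta_1,\dots,\vartheta_M,q^\xi)}{\Wr(\vartheta_1,\dots,\vartheta_M)},
\end{equation}
where $\vartheta_1,\dots,\vartheta_M$ is any basis of the explicit space of theta series \eqref{theta} below.
\end{theorem}

Theorem \ref{t1} is proved in Sections \ref{s1}--\ref{s3}, and Theorem \ref{t2} in Section \ref{s4}.

\begin{remark}
In the examples of \cite{BFMM} the coefficients of the numerator of $H$ are polynomials in $E_2$, $\theta_2^4$, $\theta_4^4$. We prove the corresponding statement on the torus (Theorem \ref{t3}). For general masses we only claim the closed form \eqref{wr}.
\end{remark}

\subsection{Congruences for the masses}\label{s1}

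Throughout this subsection $H$ is finite-pole. In the case \eqref{rat} we use deformations
\[
\epsilon_2=\omega\beta+\delta,\qquad m_f\mapsto m_f+\mu_f\delta ,
\]
with $\delta\to0$ through irrational values. Let $d$ be a large integer. By \eqref{kac}, the integrals of $H_n$ and $(a-d)H_n$ over a small circle around $d$ tend to zero. Consider the pairs $(r,s)$ for which $|a_{r,s}|=d$ at $\delta=0$ and $\rho_{r,s}$ is not identically zero in $\delta$. Let $n$ be their lowest level. By \eqref{rec}, the residues of $H_n$ near $d$ are the numbers $\pm\rho_{r,s}$ of this level, and two distinct poles differ by a nonzero multiple of $\delta$. Therefore,
\begin{equation}\label{low}
\begin{array}{ll}
\rho_{r,s}\to0&\text{if there is just one pair of the lowest level},\\
\delta\rho_{r,s}\to0&\text{for both pairs, if there are two}.
\end{array}
\end{equation}
Write $Z_{r,s}$ for the number of linear factors of $\prod_fP_{r,s}(m_f)$ which vanish at $\delta=0$.

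\begin{lemma}\label{l1}
Let $1\le r\le\beta$, let $s$ be large, and put $d=|a_{r,s}|$. Let $(r',s')$ be the unique pair with $1\le s'\le\alpha$ and $a_{r',s'}=d$. Then $Z_{r,s}\ge1$. If $r=\beta$ and $(r,s)\not\equiv(r',s')\bmod2$, then $Z_{r,s}\ge2$.
\end{lemma}

\begin{proof}
Any third pair $(k,l)$ with $|a_{k,l}|=d$ has $k>\beta$, $l>\alpha$ and $k\alpha+l\beta\ge d$. Its level is at least $(1+\frac1{\alpha\beta})d-O(1)$, which exceeds $rs=rd/\beta+O(1)$. So such pairs play no role. Since $r's'=s'd/\alpha+O(1)$, the equality $r's'=rs$ requires $r=\beta$, $s'=\alpha$. Note also that at $\delta=0$ exactly one factor of $Q_{\beta,s}$ vanishes, and likewise for $Q_{r',\alpha}$.

Take non-integer $\mu_f$, so that every vanishing factor has a simple zero in $\delta$. Suppose that $r's'\le rs$. Then \eqref{low} gives $Z_{r',s'}\ge1$, that is, $m_f=a_{k,l}$ for some $f$ and some $(k,l)$ occurring in $P_{r',s'}$. In this case change $\mu_f$ to $l$, which makes $\rho_{r',s'}$ identically zero.

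Now in all cases $\rho_{r,s}\to0$ by \eqref{low}, so $Z_{r,s}\ge1$. If $(r,s)\not\equiv(r',s')\bmod2$, then $(k,l)$ does not occur in $P_{r,s}$, and the zeros of the factors of $\rho_{r,s}$ are still simple. For $r=\beta$ the order of $\rho_{r,s}$ in $\delta$ is then $Z_{r,s}-1$, and it must be positive.
\end{proof}

\begin{proposition}\label{p1}
If $\epsilon_1/\epsilon_2\notin\Q$, the masses are as in Theorem \ref{t1}(i). In the case \eqref{rat} they satisfy \eqref{cong}.
\end{proposition}

\begin{proof}
In the irrational case almost all $\rho_{r,s}$ must vanish. If $P_{r,s}(m)=0$, then $m=a_{k,l}$ for a unique $(k,l)$, and this determines $(r,s)$ modulo $2$. Hence each of the four parity classes is served by exactly one mass. Taking $r\in\{1,2\}$ and $s$ large gives $|k|\le1$. Similarly $|l|\le1$.

In the rational case, by symmetry it suffices to prove the congruence modulo $2\beta$. By Lemma \ref{l1} with $r=1$ and $s$ of both parities, there are masses congruent to $0$ and $\beta$. If $\beta\ge3$, then $r=2$ gives masses congruent to $\pm\alpha$ and $\pm(\alpha+\beta)$. These four classes are distinct up to sign, so we are done.

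For $\beta\le2$ take $r=\beta$. Choose any $1\le s'\le\alpha$ and a large even $t$, and put $r'=t\beta$, $s=(t-\omega)\alpha+\omega s'$. Then $a_{r',s'}=|a_{r,s}|$ and $(r-r',s-s')\equiv(\beta,\alpha)\not\equiv(0,0)\bmod2$. So $Z_{\beta,s}\ge2$. For $\beta=2$ only odd masses contribute to $Z_{2,s}$, one factor each. Thus two masses are odd, as required. For $\beta=1$ we obtain two masses of the parity of $s-1$. If $\alpha\ge2$, the choices $s'=1,2$ give both parities.

There remains $\alpha=\beta=1$, where we have found two odd masses and an even one, say $m_1$. Suppose that no other mass is an even integer, and take all $\mu_f=0$. For large odd $s$ the coefficient $\rho_{s,1}$ is identically zero, so $\rho_{1,s}\to0$. The only factor of its numerator which tends to zero is $-\omega m_1\delta$, while $Q_{1,s}$ has order $1$. Hence $m_1=0$, and $\rho_{r,s}=0$ whenever $r$, $s$ are both odd. For large even $d$ the lowest remaining pairs are $(2,s)$ and $(s,2)$, with $s$ even. The numerator of $\rho_{2,s}$ has order $2$ in $\delta$ and the denominator has order $3$, which contradicts \eqref{low}.
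\end{proof}

\subsection{Matching conditions}\label{s2}

Now assume \eqref{rat} and \eqref{cong}. By the congruence modulo $2\beta$, after changing signs we can label the masses by $i,j\in\{0,1\}$ so that
\begin{equation}\label{nf}
m_{ij}=i\epsilon_1+L_{ij}\epsilon_2,\qquad L_{ij}\in j+2\Z,\qquad L_{0j}\ge0 .
\end{equation}
(This may replace $q$ by $-q$, and the same replacement is then understood in \eqref{theta}.) From now on we deform by $\epsilon_2=\omega\beta+\delta$ while keeping \eqref{nf}. Such integer families of blocks were studied in \cite{FLNO}. Put
\[
S=\bigcup_{i,j}\big\{(r,s)\in\Z^2:\ (r,s)\equiv(i+1,j+1)\bmod2,\ |s|<|L_{ij}|\big\},\qquad S_+=S\cap\Z_{>0}^2 .
\]
Then $\rho_{r,s}=0$ outside $S_+$. We remove the remaining poles by the entire function
\[
G(a)=C(a)\prod_{(r,s)\in S_+,\ r\le2}\Gamma\Big(\frac{a_{r,s}+a}{2\epsilon_1}\Big)^{-1}\Gamma\Big(\frac{a_{r,s}-a}{2\epsilon_1}\Big)^{-1},\qquad
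C(a)=\prod_{j:\,L_{1j}<0}P_{1,|L_{1j}|}(a).
\]
Its zeros are those of $C$ and the points $\pm a_{r,s}$ with $(r,s)\in S_+$. It is a degenerate form of the usual double gamma normalization of blocks, see e.g.\ \cite{N2}. Let $e_j=-1$ if $L_{1j}<0$, and $e_j=1$ otherwise. Put $\sigma_{r,s}=e_0e_1$ if $r$ is even and $s$ is odd, and $\sigma_{r,s}=1$ otherwise.

\begin{lemma}\label{l2}
The coefficients of $\Phi=GH=\sum\Phi_nq^n$ are holomorphic in $(a,\delta)$ for $a\in\C$ and small $\delta$. We have $\Phi(-a)=e_1\Phi(a)$ and
\begin{equation}\label{match}
\Phi(r\epsilon_1+s\epsilon_2)=\sigma_{r,s}\,q^{rs}\,\Phi(r\epsilon_1-s\epsilon_2)\qquad\text{for all }(r,s)\in S .
\end{equation}
\end{lemma}

Conditions of this shape, on finite strings of points placed symmetrically about a lattice, serve as Bethe equations for the $BC_1$ Ruijsenaars operator in \cite{C}, where their confluent limit is also taken. We use the same two devices, the conditions \eqref{match} replacing the singular recursion.

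\begin{proof}
Holomorphy follows from \eqref{kac}, since only the pairs in $S_+$ give poles for irrational $\delta$. The parity of $\Phi$ is that of $C$. It suffices to prove \eqref{match} for irrational $\delta$. For $(r,s)\in S_+$ it amounts, by \eqref{rec}, to
\begin{equation}\label{rho}
\rho_{r,s}=-\sigma_{r,s}\,G(a_{r,-s})/G'(a_{r,s}).
\end{equation}
For a Laurent polynomial $X=\sum n_{kl}u^kv^l$ with integer coefficients, let $[X]=\prod_{(k,l)\ne(0,0)}a_{k,l}^{n_{kl}}$. Write $U_r=u^r-u^{-r}$ and $V_s=v^s-v^{-s}$. By definition,
\[
\rho_{r,s}=[Y],\qquad Y=\frac{U_rV_s}{U_1V_1}\sum_{i,j}u^i\big(v^{L_{ij}}-v^j\big).
\]
On the other hand,
\[
\frac{G(a)}{G(a')}=\frac{C(a)}{C(a')}\prod_{(k,l)\in S_+}\frac{a_{k,l}^2-a^2}{a_{k,l}^2-a'^2},\qquad
\Sigma:=\sum_{(k,l)\in S_+}u^kv^l=\frac{\sum_{i,j}u^i(v^j-v^{|L_{ij}|})}{U_1V_1}.
\]
The product telescopes at $a=a_{r,-s}$, $a'\to a_{r,s}$, and gives
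\[
-\frac{G(a_{r,-s})}{G'(a_{r,s})}=[X],\qquad X=-\Sigma U_rV_s-u^rV_s\sum_{j:\,L_{1j}<0}\frac{V_{|L_{1j}|}}{V_1}.
\]
Indeed, truncation at $k\le2N$ adds the factor $[u^{2N}\Sigma U_rV_s]$. It tends to $1$ because $\Sigma U_rV_s$ is a Laurent polynomial whose coefficients sum to zero. Subtracting, we find
\[
Y-X=\sum_{j:\,L_{1j}<0}\big(v^{-s}W_j-v^sW_j\big),\qquad W_j=\frac{U_{r-1}V_{|L_{1j}|}}{U_1V_1}.
\]
The substitution $(u,v)\mapsto(u^{-1},v^{-1})$ takes $v^sW_j$ to $v^{-s}W_j$. So each nonconstant monomial of $v^sW_j$ contributes $-1$ to $[Y-X]$. There are $(r-1)|L_{1j}|$ monomials, and one of them is constant exactly when $r$ is even and $s\equiv j+1\bmod 2$. Hence $[Y-X]=1$ for odd $r$, and $[Y-X]=e_1e_j$ with $j\equiv s+1$ for even $r$. This proves \eqref{rho}.

The other cases with $rs\ne0$ follow by exchanging the two sides of \eqref{match} and by parity. The case $s=0$ is trivial. For $r=0$ and $j\equiv s+1$, the condition is the parity of $\Phi$ if $e_j=1$, while for $e_j=-1$ both sides vanish because $C$ does.
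\end{proof}

\begin{corollary}\label{c1}
If $\omega=1$ and the masses are not as in Theorem \ref{t1}(i), then $H$ is not finite-pole.
\end{corollary}

\begin{proof}
Put $\delta=0$. The set $S_+$ is nonempty, since otherwise all $|L_{ij}|\le1$. We first arrange that some $a_{r,s}$ with $(r,s)\in S_+$ is not congruent modulo $2\beta$ to a zero of $C$.

If $\max(\alpha,\beta)\ge3$, we may assume $\beta\ge3$. Then any pair with $r\le2$ will do, as the zeros of $C$ are multiples of $\beta$. Otherwise we may assume $\beta=1$, $\alpha\le2$. Take for $m_{1j}$ the larger absolute value of the two masses of parity $\alpha+j$. Then $L_{11}\ge-1$, and $L_{10}\ge0$ by the congruence modulo $2\alpha$. If $L_{11}>0$, then $C=1$. If $L_{11}=-1$, then $C=a$, and both masses of parity $\alpha+1$ equal $\alpha-1$. They contribute nothing to $S_+$, so $a_{r,s}$ is odd on $S_+$.

Increasing $r$ by multiples of $2\beta$, we obtain infinitely many such points $y=a_{r,s}$. Start from $y$, and as long as the current point is $a_{k,l}$ with $(k,l)\in S_+$, pass to the smaller point $|a_{k,-l}|$. All these points are congruent to $\pm y$ modulo $2\beta$, so we stop at some $x$ with $G(x)\ne0$. Then $\Phi(x)=G(x)+O(q)\ne0$, and $\Phi(y)\ne0$ by \eqref{match}. Since $G(y)=0$, the point $y$ is a pole of $H$.
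\end{proof}

\subsection{Cancellation of poles}\label{s3}

Let $\omega=-1$ from now on. For $x\in\Z$ put
\[
T(x)=\{s:\ (r,s)\in S\ \text{and}\ r\alpha-s\beta=x\ \text{for some}\ r\},\qquad\kappa(x)=\#\{s\in T(x):s>0\}.
\]
Clearly $T(x+2\alpha)=T(x)$ and $T(-x)=-T(x)$. The function
\[
K(a)=\prod_{(r,s)\in S_+,\ r\le2}\sin\frac{\pi(a-r\alpha+s\beta)}{2\alpha}
\]
has a zero of order $\kappa(x)$ at each $x\in\Z$, and no other zeros. The congruence modulo $2\alpha$ enters through the next lemma.

\begin{lemma}\label{l3}
We have $\kappa(-x)=\kappa(x)$, and $G=\mathrm{const}\cdot DK$ at $\delta=0$. Furthermore,
\begin{equation}\label{gen}
\sum_x\nu(x)z^x=\frac{\Omega(z)}{(z^\alpha-z^{-\alpha})(z^\beta-z^{-\beta})},\qquad
\Omega(z)=\sum_{i,j}\big(z^{m_{ij}}+z^{-m_{ij}}-z^{i\alpha-j\beta}-z^{j\beta-i\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cong}, $\Omega(z)=0$ whenever $z^{2\alpha}=1$ or $z^{2\beta}=1$. The zeros at $z=\pm1$ are multiple, since $\Omega(z)=\Omega(1/z)$. So the fraction in \eqref{gen} is a symmetric Laurent polynomial. Expanding it at $z=\infty$, we see that the coefficient of $z^x$ with $x\ge0$ is \eqref{nu}.

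Let $z^{2\alpha}=1$, $u=z^\alpha$, $v=z^{-\beta}$. Then
\[
\sum_{x\bmod2\alpha}\big(\kappa(x)-\kappa(-x)\big)z^x=\sum_{(r,s)\in S_+,\ r\le2}u^r(v^s-v^{-s}).
\]
The right-hand side vanishes if $v^2=1$, and its product with $v-v^{-1}$ is $u\,\Omega(z)=0$. Hence it always vanishes, and $\kappa$ is even.

Thus the multiset of numbers $a_{r,s}$ with $(r,s)\in S_+$, $r\le2$, is symmetric modulo $2\alpha$. By the reflection formula for $\Gamma$, the quotient $G/K$ is then a rational function, even or odd. Its order at an integer $x\ge0$ is
\[
\#\{(r,s)\in S_+:\ s\beta-r\alpha=x\}+\operatorname{ord}_xC .
\]
This equals $\nu(x)$. Indeed, for a mass with $L_{ij}\ge0$ put $k=r-i$, $l=L_{ij}-s$ in \eqref{nu}. For $L_{1j}<0$ put $k=r+1$, $l=|L_{1j}|-s$, where $r=0$ accounts for the zeros of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Necessity is given by Proposition \ref{p1} and Corollary \ref{c1}. In case (i) all $\rho_{r,s}$ vanish for irrational $\epsilon_1/\epsilon_2$, so $H=1$, and this persists by \eqref{kac}.

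In case (ii) we show by induction on $n$ that $\Phi_n$, as a function of two variables, vanishes to order at least $\kappa(x)$ at $(a,\delta)=(x,0)$ for every $x\in\Z$. We put $\Phi_n=0$ for $n<0$. By parity let $x\ge0$. A positive $s\in T(x)$ comes from a pair $(r,s)\in S_+$, and \eqref{match} gives
\[
\Phi_n(x+s\delta)=\pm\Phi_{n-rs}(y-s\delta),\qquad y=2r\alpha-x .
\]
Since $\kappa(y)=\kappa(-x)=\kappa(x)$, the right-hand side is $O(\delta^{\kappa(x)})$. So $\Phi_n$ vanishes to order $\kappa(x)$ along $\kappa(x)$ distinct lines through $(x,0)$. A binary form of degree less than $\kappa(x)$ vanishing on these lines is zero, which completes the induction. At $\delta=0$ we conclude that $DH_n=\mathrm{const}\cdot\Phi_n/K$ has no poles.
\end{proof}

Since $H_n(\infty)=0$ for $n\ge1$, we have shown that
\begin{equation}\label{frac}
H=\frac{\xi^M+c_1(q)\xi^{M-1}+\dots+c_M(q)}{(\xi-\xi_1)\cdots(\xi-\xi_M)},\qquad c_k\in\C[[q]].
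\end{equation}
Letting $z\to1$ in \eqref{gen} gives
\begin{equation}\label{deg}
2M+p=\frac{\sum m_f^2-\alpha^2-\beta^2-(\alpha-\beta)^2}{4\alpha\beta}=2\sum\Delta_i-\frac{c+1}4 .
\end{equation}

\subsection{Theta series}\label{s4}

To find the $c_k$ we pass to the confluent limit in \eqref{match}. Fix a residue class $A\subset\Z$ modulo $2\alpha\beta$, and write $T=T(x)$, $\kappa=\kappa(x)$ for $x\in A$. We may assume $T\ne\varnothing$. The elements of $T$ are congruent modulo $\alpha$, so the class $B=A+2\beta s$ does not depend on $s\in T$. We have $A=B$ exactly when $\alpha\mid x$.

Split $T=T_1\sqcup T_2$ according to $s$ modulo $2\alpha$, with $|T_1|\ge|T_2|$. On each part the parities of $r$ and $s$ are constant, and so is $\sigma_{r,s}=:\sigma(s)$. Consider pairs of functions $\chi\colon A\to\{\pm1\}$, $\chi'\colon B\to\{\pm1\}$ of two kinds: both constant, or both alternating. For $U=T$ choose such a pair with
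\begin{equation}\label{chi}
\chi(x)\chi'(x+2\beta s)=\sigma(s)\qquad(x\in A,\ s\in U).
\end{equation}
For $U=T_1$ choose a pair of the other kind satisfying \eqref{chi}. (Both choices are kept even if $T_1=T$.) If $B\ne A$, use for the class $B$ the sets $-U$ and the pairs $(\chi',\chi)$. For each of the two choices of $U$, define the functionals
\begin{gather}
\varphi\mapsto\sum_{x\in A}\chi(x)x^l\varphi^{(k)}(x)\qquad(k+l\le|U|-2),\label{fa}\\
\varphi\mapsto\sum_{x\in A}\chi(x)x^l\varphi^{(k)}(x)+(-1)^{|U|}\sum_{y\in B}\chi'(y)y^l\varphi^{(k)}(y)\qquad(k+l=|U|-1,\ A\ne B),\label{fb}
\end{gather}
where $k\ge\kappa$ and $l\ge0$. Let $\cL$ be the span of these functionals over all classes $A$. The space in Theorem \ref{t2} is $\Theta_p$, where
\begin{equation}\label{theta}
\Theta_t=\big\{\lambda\big(K(a)\,a^tq^{a^2/4\alpha\beta}\big):\ \lambda\in\cL\big\},\qquad t=0,1 .
\end{equation}
All sums over $x$ converge formally in $\C[[q^{1/4\alpha\beta}]][\log q]$.

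\begin{lemma}\label{l4}
Every $\lambda\in\cL$ annihilates $\Psi=q^\xi\Phi$ at $\delta=0$.
\end{lemma}

\begin{proof}
As an identity of power series in $\delta$, the condition \eqref{match} reads
\[
\chi(x)\Psi(x+s\delta)=\chi'(y)\Psi(y-s\delta),\qquad x\in A,\quad s\in U,\quad y=x+2\beta s .
\]
Let $n=|U|$ and $l'=n-1-k\ge l$. Multiply by $x^ly^{l'}/\prod_{s'\in U\setminus\{s\}}(s-s')$, sum over $x$ and $s$, and take the coefficient of $\delta^k$. With these weights, summation over $s$ extracts the coefficient of $s^{n-1}$ from any polynomial of degree at most $n-1$.

The coefficient of $\delta^k$ in $\Psi(x+s\delta)$ is a polynomial in $s$ of degree at most $k$. Its coefficient of $s^k$ is $\Psi^{(k)}(x)/k!$, taken at $\delta=0$. So the left-hand side gives $(2\beta)^{l'}\sum\chi(x)x^l\Psi^{(k)}(x)/k!$. On the right we sum over $s$ at fixed $y$, and the polynomial has degree at most $k+l$. The result is zero if $l<l'$, and it is $(-1)^{n-1}(2\beta)^{l}\sum\chi'(y)y^l\Psi^{(k)}(y)/k!$ if $l=l'$.
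\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\cD=\partial^M+c_1\partial^{M-1}+\dots+c_M$. By \eqref{frac} and Lemma \ref{l3}, $\Psi=\mathrm{const}\cdot\cD(Ka^pq^\xi)$ at $\delta=0$. Lemma \ref{l4} gives $\Theta_p\subseteq\ker\cD$, so $\dim\Theta_p\le M$. To prove equality we need the following count, whose proof is postponed.

\begin{lemma}\label{l5}
$\dim\cL=\frac\beta{4\alpha}\big(\sum_{i,j}L_{ij}^2-2\big)$.
\end{lemma}

Reverse the signs of $L_{10}$ and $L_{11}$ in \eqref{nf}. The new masses again satisfy \eqref{cong}, and they have the same $S$, $\sigma|_S$, $K$ and $\cL$. Let $M'$, $p'$ be the corresponding numbers. By \eqref{deg} and Lemma \ref{l5},
\[
(2M+p)+(2M'+p')=\frac\beta{2\alpha}\Big(\sum L_{ij}^2-2\Big)+1=2\dim\cL+1 .
\]
Thus $p'=1-p$ and $M+M'=\dim\cL$. As above, $\dim\Theta_{p'}\le M'$.

For $\lambda\in\cL$ write $\lambda(K\varphi)=\sum_{k,x}F_k(x)\varphi^{(k)}(x)$. The $F_k$ are quasi-polynomials. They all vanish only for $\lambda=0$, because $\lambda$ involves only derivatives of order at least $\kappa(x)$ at $x$. For $x>0$ the $k$-th derivative of $a^tq^\xi$ at $x$ is $q^{x^2/4\alpha\beta}$ times a polynomial of degree exactly $k$ in $\log q$. Hence, if $\lambda(Ka^tq^\xi)$ has only finitely many terms, then
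\begin{equation}\label{par}
F_k(x)+(-1)^{k+t}F_k(-x)=0
\end{equation}
for large $x$. By quasi-polynomiality \eqref{par} then holds for all $x$, and the series is zero.

If \eqref{par} holds for both $t=0$ and $t=1$, then $\lambda=0$. So $\cL$ embeds in $\Theta_0\oplus\Theta_1$, which forces $\dim\Theta_p=M$. A monic differential operator of order $M$ is determined by $M$ independent solutions through the Wronskian formula, and this gives \eqref{wr}.

Finally, if the numerator in \eqref{frac} vanished at $\xi=\xi_k$, the monomial $q^{\xi_k}$ would lie in $\ker\cD=\Theta_p$. We have just seen that this is impossible. The formula for $M$ is \eqref{deg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l5}]
The classes $A$ and $B$ give the same functionals \eqref{fb} up to sign. Apart from this, the functionals \eqref{fa}, \eqref{fb} are independent, since the powers of $x$ and their products with an alternating sign are independent on each class.

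Let $n_1=|T_1|$, $n_2=|T_2|$. Each $T_j$ is the intersection of a class modulo $2\alpha$ with a symmetric interval. So $\sum_{s\in T_j}|s|$ equals $\alpha n_j^2/2$ for even $n_j$. For odd $n_j$ it equals $\alpha(n_j^2-1)/2+|s_j|$, where $s_j$ is the element of $T_j$ in $(-\alpha,\alpha)$.

If $A\ne B$, then $0\notin T$ and $n_1+n_2=2\kappa$ by Lemma \ref{l3}. When both $n_j$ are odd, $|s_1|+|s_2|=\alpha$. The two classes together receive $2\binom{|U|-\kappa}2+|U|-\kappa=(|U|-\kappa)^2$ functionals from each $U$, in total
\[
\kappa^2+(n_1-\kappa)^2=\frac{n_1^2+n_2^2}2=\frac1\alpha\sum_{s\in T}|s| .
\]
If $A=B$, then $0\in T$ and $n_1+n_2=2\kappa+1$. The number of functionals is
\[
\binom{\kappa+1}2+\binom{n_1-\kappa}2=\frac{n_1^2+n_2^2-1}4=\frac1{2\alpha}\sum_{s\in T}|s| .
\]
Summing over the classes, we obtain
\[
\dim\cL=\frac1{2\alpha}\sum_{x\bmod2\alpha\beta}\ \sum_{s\in T(x)}|s|=\frac\beta{2\alpha}\sum_{(r,s)\in S,\ r=1,2}|s|=\frac\beta{2\alpha}\sum_{i,j}\frac{L_{ij}^2-j}2 .\qedhere
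\]
\end{proof}

\begin{example}
Let $(\alpha,\beta)=(3,4)$, so that $c=1/2$, and take the masses $0,-4,-5,-9$. They satisfy \eqref{cong} with different orderings for the two moduli. Here $D=a^2-4$ and $M=1$. The class $A=2+24\Z$ has $T=\{1,-2\}$ and $B=10+24\Z$, and \eqref{fb} gives a multiple of $\sum_Aq^{x^2/48}-\sum_Bq^{y^2/48}=\eta(q^2)$. Thus
\[
H=1+\frac{1-E_2(q^2)}{12\,(\Delta-1/16)} .
\]
\end{example}

\subsection{One-point block on the torus}

For the masses \eqref{tm} the space $\Theta_p$ is invariant under the full modular group, which yields a sharper statement.

\begin{theorem}\label{t3}
The block \eqref{tor} is finite-pole if and only if $h\in\{0,1\}$ or $(c,h)$ belongs to the list \eqref{list}. In these cases it has the form \eqref{frac} with $M=\lfloor h/2\rfloor$, and $c_k$ is a polynomial in $E_2$, $E_4$, $E_6$, homogeneous of weight $2k$.
\end{theorem}

\begin{proof}
For the masses \eqref{tm}, case (i) of Theorem \ref{t1} means $b=\pm\epsilon_1\pm\epsilon_2$, that is, $h\in\{0,1\}$. In case (ii) some mass is divisible by $2\beta$, and some mass by $2\alpha$. This gives $b\equiv\pm\alpha\pm\beta\bmod2\alpha\beta$. Conversely, for $b=2n\alpha\beta+\alpha\pm\beta$ the masses are $n\alpha\beta+\{0,\alpha,\pm\beta,\alpha\pm\beta\}$, and they satisfy \eqref{cong}. These values of $b$ produce \eqref{list}.

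Formula \eqref{gen} becomes
\[
\sum_x\nu(x)e^{2xt}=\frac{\cosh bt-\cosh(\alpha-\beta)t}{2\sinh\alpha t\,\sinh\beta t}=h+\frac{\alpha\beta}3h(h-1)t^2+\cdots .
\]
Hence $2M+p=h$ and $-c_1(0)=\sum\xi_k=h(h-1)/48$.

Let $h\ge2$. Changing the sign of $b$ if necessary, write $b=\epsilon_1\pm(2g+1)\epsilon_2$ with $g\ge1$. Then $g=n\alpha$ or $g=n\alpha-1$ for some $n\ge1$. We have $S=\{|s|\le g\}$ and $\sigma=1$. Up to a constant, $K$ equals $\sin^n\pi a$ in the first case and $\sin^n\pi a/\sin(\pi a/\alpha)$ in the second. Also $|T(x)|=2n$ for $\alpha\nmid x$, while for $\alpha\mid x$ it is $2n+1$ or $2n-1$ respectively. The sets $U=T_1$ contribute no functionals.

Let $\mathcal V$ be the space of distributions $\sum_{x\in\Z}F(x)\delta_x$ with $2\alpha\beta$-periodic $F$. Let $\mathcal V_\pm$ be its eigenspaces under the automorphism $r\alpha-s\beta\mapsto r\alpha+s\beta$ of $\Z/2\alpha\beta\Z$, which exchanges $A$ and $B$. Let $\mathcal B_k$ be the space of differential operators of total degree at most $k$ in $a$ and $d/da$. By \eqref{fa} and \eqref{fb}, the distributions $\varphi\mapsto\lambda(K\varphi)$, $\lambda\in\cL$, form the space
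\[
\mathcal B_{n-2}\mathcal V+\mathcal B_{n-1}\mathcal V_\pm ,
\]
with the upper sign for $g=n\alpha$. This space is preserved by multiplication by $e^{2\pi ia^2/4\alpha\beta}$ and by the Fourier transform with kernel $e^{2\pi iaa'/2\alpha\beta}$. Indeed, both operations normalize $\mathcal B_k$. They preserve $\mathcal V$ by Poisson summation, and they preserve $\mathcal V_\pm$ because the automorphism fixes $x^2/4\alpha\beta$ modulo $1$.

Applying this to $a^pq^\xi$ with $q=e^{2\pi i\tau}$, we see that $\Theta_p$ is invariant under $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$ in weight $p+\frac12$. So $W=\Wr(\vartheta_1,\dots,\vartheta_M)$ is a holomorphic modular form, with a multiplier, of weight $M(p+\frac12)+M(M-1)=h(h-1)/4$. Since $\partial W=-c_1W$, its order at the cusp is $h(h-1)/48$, one twelfth of the weight. By the valence formula $W$ has no zeros in the upper half-plane.

We finish by the standard argument for modular Wronskians \cite{Ma}. Write $\cD=\Wr(\vartheta_1,\dots,\vartheta_M,\,\cdot\,)/W$ in terms of iterated Serre derivatives, which act as $\partial-\frac k{12}E_2$ in weight $k$. Its coefficients transform under $SL_2(\Z)$ with weights $2,4,\dots,2M$. They are holomorphic in the upper half-plane, and also at the cusp by \eqref{frac}, so they lie in $\C[E_4,E_6]$. Returning to powers of $\partial$ gives the assertion about $c_k$.
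\end{proof}

\begin{example}
Let $\alpha,\beta\ge2$ and $h=(\alpha-1)(\beta-1)$. Then $g=\alpha-1$ and $p=0$, and the above space of distributions is $\mathcal V_-$. So $\Theta_0$ is spanned by the characters of the $(\alpha,\beta)$ minimal model multiplied by $\eta$. Up to the denominator in \eqref{wr}, the block \eqref{tor} is therefore obtained by applying the modular differential operator of this model to the Verma character. In this case $W$ is a power of $\eta$ by a result of Milas \cite{Mi}; the proof above gives $W=\mathrm{const}\cdot\eta^{h(h-1)/2}$ for the whole list \eqref{list}.
\end{example}

\begin{remark}
If $(\alpha,\beta)$ and $(\beta,\alpha)$ are counted separately, Theorem \ref{t3} gives $4$, $7$, $12$ and $11$ blocks with $M=1,2,3,4$. These are the numbers found by computation in \cite{BM}.
\end{remark}

\end{document}
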